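\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\lra}{\longrightarrow}
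\newcommand{\hH}{\widehat{\mathrm{H}}}
\newcommand{\stmod}{\underline{\mathrm{mod}}\,}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CJT}{CJT}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\tr}{tr}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newtheorem*{Remarks}{Remarks}
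\newtheorem*{Definition}{Definition}

\begin{document}

\title{Modules of Constant Jordan Type and Vector Bundles on the Nullcone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simple, simply connected algebraic group of rank at least $2$ over an algebraically closed field whose characteristic exceeds the Coxeter number. We show that a module for the Frobenius kernel $G_1$ has constant Jordan type if and only if it is, locally on the projectivized nullcone, a direct sum of Heller shifts of the trivial module. The second part of the paper turns this into a geometric description of the stable category of these modules, analogous to the Bernstein-Gelfand-Gelfand correspondence. Every vector bundle on the projectivized nullcone occurs, and every endotrivial $G_1$-module is a Heller shift of the trivial module.
\end{abstract}

\maketitle

\section*{Introduction}
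Let $\cG$ be a finite group scheme over an algebraically closed field $k$ of characteristic $p>0$. Carlson, Friedlander and Pevtsova \cite{CFP} introduced the category $\CJT(\cG)$ of those finite-dimensional $\cG$-modules whose pull-backs along all $\pi$-points have the same Jordan type. The definition only involves one nilpotent operator at a time, and the basic problem is to find out what it says about the module as a whole. For graded modules over elementary abelian $2$-groups, the correspondence of Bernstein-Gelfand-Gelfand \cite{BGG} answers this question in terms of vector bundles. For odd $p$, modules of constant Jordan type still give rise to vector bundles \cite{FPe}, and Benson-Pevtsova \cite{BP} realized all Frobenius pull-backs in this way for elementary abelian groups. To our knowledge, no description of the category $\CJT(\cG)$ is available for any group scheme of complexity $\ge 2$ and wild representation type in odd characteristic.

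Farnsteiner \cite{Fa} studied how $\CJT(\cG)$ and related categories depend on $\cG$. His work points to Frobenius kernels of reductive groups as the case where they should be most rigid. For $\SL(2)_1$ everything can be read off from Premet's list of indecomposable modules \cite{Pr}. In this paper we treat the simple groups of higher rank.

Throughout, $G$ is a simple, simply connected algebraic group of rank $r\ge 2$ with Lie algebra $\fg$ and Coxeter number $h$, and we assume that $p>h$. We write $\cN\subseteq\fg$ for the nullcone, and $\thick(k)$ for the thick subcategory of the stable category $\stmod G_1$ generated by the trivial module. The cohomology ring $R:=\HH^\ast(G_1,k)$ is the coordinate ring of the Frobenius twist of $\cN$.

\begin{ThmA}
The following statements are equivalent for a finite-dimensional $G_1$-module $M$:
\begin{enumerate}
\item $M$ has constant Jordan type.
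\item For every $x\in\cN\smallsetminus\{0\}$ there is a morphism $\bigoplus_i\Omega^{n_i}(k)\lra M$ in $\stmod G_1$, originating in a finite sum of Heller shifts, such that $x$ does not belong to the support variety of its cone.
\item $M$ belongs to $\thick(k)$, and the $R$-module $\HH^\ast(G_1,M)$ is locally free away from the origin.
\end{enumerate}
\end{ThmA}

\noindent
In particular, all non-projective indecomposable modules of constant Jordan type lie in the principal block. This fails for $\SL(2)_1$, whose simple modules all have constant Jordan type.

Put $\PP:=\Proj R$, and let $\cE^j(M)$ be the coherent sheaf on $\PP$ associated with $\bigoplus_i\HH^{j+2i}(G_1,M)$. We regard $R$ as a differential graded (dg) algebra with zero differential. Let $\cD$ be the idempotent completion of the quotient of the category of perfect dg $R$-modules by those with finite-dimensional cohomology. The objects of $\cD$ likewise have cohomology sheaves $\cE^j$ on $\PP$.

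\begin{ThmB}
The following statements hold:
\begin{enumerate}
\item The full subcategory of $\stmod G_1$ given by the modules of constant Jordan type is equivalent to the full subcategory of $\cD$ whose objects have locally free cohomology sheaves. The equivalence preserves the sheaves $\cE^j$.
\item Every pair of vector bundles on $\PP$ is of the form $(\cE^0(M),\cE^1(M))$ for some $M\in\CJT(G_1)$.
\end{enumerate}
\end{ThmB}

\noindent
We draw two consequences. Carlson-Nakano \cite{CN} determined the endotrivial modules for Frobenius kernels of Borel subgroups and of their unipotent radicals. Corollary \ref{endo} does the same for $G_1$: they are the Heller shifts of $k$, up to projective summands. Corollary \ref{unstable} shows that modules of constant Jordan type need not be isomorphic to their twists by $G$. Thus Theorem A(2) of \cite{Fa}, which asserts that they are, does not hold in rank $\ge 2$. Theorem A above takes its place.

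The difficulty lies in the implication (1) $\Rightarrow$ (2) of Theorem A, where cohomology classes have to be produced from ranks of operators. In Section 1 we show that tensoring with a module of constant Jordan type does not change central characters, up to projective summands. The tool is the ideal of negligible morphisms, cf.\ \cite{BC}. In Section 2 we deduce that such a module is built from the trivial module over every Borel subalgebra, and we compute the fibers of its cohomology by passing to hypersurfaces, in the manner of Avramov-Buchweitz \cite{AB}. This yields a vector bundle on the Springer resolution. Section 3 shows that it descends to the nullcone, using the Frobenius splitting of Kumar-Lauritzen-Thomsen \cite{KLT} and the Tannakian approach to Frobenius trivial bundles, cf.\ \cite{MS}. Theorem B and its applications are proved in Section 4. The formality statement needed there is closely related to results of \cite{ABG,Ri,AR}; we include a direct proof. Modules that are locally trivial in the sense of (2) were used by Balmer-Benson-Carlson \cite{BBC} to construct endotrivial modules for finite groups.

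\section{Jordan blocks and central characters}
We fix a maximal torus $T$ with character group $X$, root system $\Phi$ and Weyl group $W$. As in \cite{Ja1}, the Borel subgroup $B\supseteq T$ corresponds to the negative roots, $w\cdot\lambda=w(\lambda+\rho)-\rho$, and $W_p=W\ltimes p\ZZ\Phi$. The Lie algebras of $T$ and of the unipotent radical of $B$ are $\ft$ and $\fu$. We put $n:=\dim_k\fu$. Note that $p\ge5$.

We identify $G_1$-modules with modules for the restricted enveloping algebra $U_0(\fg)$. Modules are finite-dimensional unless they arise from coordinate rings or are said to be arbitrary. As $p>h$, every $x\in\cN$ satisfies $x^{[p]}=0$. For $x\ne0$ we put $\fA_x:=U_0(kx)=k[x]/(x^p)$ and denote by $[i]$ its indecomposable module of dimension $i$. A module $M$ has constant Jordan type if and only if the Jordan type of $M|_{\fA_x}$ does not depend on $x\in\cN\smallsetminus\{0\}$, see \cite{CFP,FPS}. This property passes to duals and to twists by elements of $G$. We use the same letter for a closed point of a variety and for its image in the Frobenius twist.

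The following known facts will be used.

\begin{itemize}
\item[(F1)] There are equivariant isomorphisms $R\cong k[\cN^{(1)}]$ and $S:=\HH^\ast(B_1,k)\cong k[\fu^{(1)}]$, with linear forms in degree $2$. Restriction to $\fA_x$ is given by evaluation at $x$. The support variety of $M$ consists of $0$ and those $x$ for which $M|_{\fA_x}$ is not free, and it is $\{0\}$ exactly when $M$ is projective. See \cite{AJ,FPa} and \cite[(II.12)]{Ja1}.
\item[(F2)] The variety $\cN$ is a normal complete intersection of dimension $2n$. It is defined by invariants $f_1,\ldots,f_r$ of degrees $d_i\ge2$ with $\sum_i d_i=n+r$, and $k[\cN]^G=k$. The Springer resolution $\pi:\tN:=G\times^B\fu\lra\cN$ is projective and birational, and the dimension of $\pi^{-1}(x)$ is half the codimension of the orbit of $x$, see \cite{Ja2}. The variety $\tN$ is Frobenius split, $\pi_\ast\cO=\cO$, and $R^i\pi_\ast\cO=0$ for $i>0$, see \cite{KLT}.
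\item[(F3)] The algebra $U(\fg)^G$ is generated by elements of filtration degree $\le h$. It acts on the simple module $L(\lambda)$ and on $Z'(\lambda):=\ind_{B_1}^{G_1}\lambda$ via a character $\chi_\lambda$, and $\chi_\lambda=\chi_\mu$ if and only if $\mu\in W\cdot\lambda+pX$. See \cite[\S9]{Ja3}.
\end{itemize}

\noindent
If $I$ is a subset of a base of $\Phi$, then $\fz_I:=\bigcap_{\alpha\in I}\ker\alpha\subseteq\ft$ contains an element on which the remaining simple roots take the value $1$. Since roots have height $<p$, no root outside $\ZZ I$ vanishes on $\fz_I$.

\begin{Lemma}\label{sl2}
Let $(e,t,f)$ be an $\fsl(2)$-triple acting on a vector space $N$, with $e^p=0$ and $t^p=t$. Decompose $N$ into Jordan blocks for $e$ that are spanned by eigenvectors of $t$. Then $t$ acts on the socle of every block of size $i<p$ by the scalar $i-1$.
\end{Lemma}

\begin{proof}
Let $v$ generate such a block, with $tv=cv$. From $e^iv=0$ and $[e^i,f]=ie^{i-1}(t+i-1)$ we obtain $e^ifv=i(c+i-1)e^{i-1}v$. The block is a direct summand, so $e^{i-1}v\notin\im e^i$. Hence $c=1-i$.
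\end{proof}

\begin{Lemma}\label{weights}
Let $M\in\CJT(G_1)$, and let $\alpha$ be a root with root vector $e_\alpha$. The sum of the weight spaces of $M$ for the non-zero weights of $\ker\alpha\subseteq\ft$ is free over $\fA_{e_\alpha}$.
\end{Lemma}

\begin{proof}
Decompose $M$ into Jordan blocks for $e_\alpha$ that are spanned by $\ft$-weight vectors. Let $\lambda$ be the weight of the socle of a block of size $i<p$, and put $\lambda':=\lambda-\frac{i-1}{2}\alpha$. It suffices to show that $\lambda'=0$. Lemma \ref{sl2} gives $\lambda'(\alpha^\vee)=0$.

Choose a base containing $\alpha$, and let $\beta\neq\alpha$ be another simple root. Let $t=c\alpha^\vee+c'\beta^\vee$ be the sum of the positive coroots of the subsystem spanned by $\alpha$ and $\beta$. Then $\alpha(t)=\beta(t)=2$, and $e_\alpha+e_\beta$ and $t$ belong to an $\fsl(2)$-triple. Moreover, $c'\in\{1,2,3,4,6,10\}$ is not divisible by $p$, because $10$ only occurs in type $G_2$.

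The elements $x_s:=e_\alpha+se_\beta$, $s\in k$, lie in $\cN\smallsetminus\{0\}$ and have $t$-weight $2$. The rank of $x_s^j$ on each eigenspace of $t$ is a lower semicontinuous function of $s$. The sum of these functions is constant, so each of them is constant. They determine the number of Jordan blocks with given size and given $t$-weight of the socle. Applying Lemma \ref{sl2} to $x_1$, we therefore obtain $\lambda(t)=i-1$. Thus $\lambda'(t)=0$, whence $\lambda'(\beta^\vee)=0$. The simple coroots span $\ft$, and so $\lambda'=0$.
\end{proof}

\begin{Lemma}\label{type}
The stable Jordan type of a module $M\in\CJT(G_1)$ is of the form $a[1]\oplus b[p\!-\!1]$.
\end{Lemma}

\begin{proof}
Let $\alpha$ be the highest root. Write $M=M_0\oplus M'$, where $M_0$ is annihilated by $\ker\alpha$ and $M'$ is the free $\fA_{e_\alpha}$-module of Lemma \ref{weights}. As $r\ge2$ and $p\ge5$, there are positive roots $\beta,\gamma$ and root vectors such that $e_\alpha=[e_\beta,e_\gamma]$. Both $e_\beta$ and $e_\gamma$ commute with $e_\alpha$ and map $M_0$ into $M'$. Hence the endomorphism $e_\alpha$ of the $\fA_{e_\alpha}$-module $M_0$ factors through a free module. The endomorphisms of $[i]$ with this property are the multiples of $e_\alpha^{p-i}$. Consequently, $[i]$ can only be a summand of $M_0$ if $i\in\{1,p-1,p\}$.
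\end{proof}

\noindent
We form tensor products of $\fA_x$-modules by letting $x$ be primitive.

\begin{Definition}
A homomorphism $\varphi:N\lra N'$ of $\fA_x$-modules is \emph{negligible} if $\tr(\psi\circ\varphi)=0$ for every homomorphism $\psi:N'\lra N$.
\end{Definition}

\noindent
The negligible homomorphisms form an ideal that is closed under tensoring with arbitrary homomorphisms. If $N$ and $N'$ have no non-projective indecomposable summand in common, then every homomorphism $N\lra N'$ is negligible. The identity of $N$ is negligible only if $N$ is free.

\begin{Proposition}\label{negl}
Let $M\in\CJT(G_1)$. For every $x\in\cN\smallsetminus\{0\}$, the action map $\fg\otimes_kM\lra M$ is a negligible homomorphism of $\fA_x$-modules.
\end{Proposition}

\begin{proof}
Replacing $M$ by a twist, we may assume that $x$ is distinguished in a standard Levi subalgebra $\fl=\fz\oplus\fl'$. Here $\fz=\fz_I$ for a non-empty set $I$ of simple roots, and $\fl'=[\fl,\fl]$. Write $\fg=\fl\oplus\fm$ and $M=M_0\oplus M'$, where $\fm$ and $M'$ are the sums of the weight spaces for the non-zero weights of $\fz$.

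The ranks of $y^{p-1}$ on $M_0$ and on $M'$ are lower semicontinuous functions on the irreducible variety of non-zero nilpotent elements $y\in\fl$. Their sum is constant, so both are constant. By Lemma \ref{weights}, the module $M'$ is free over $\fA_{e_\alpha}$ for $\alpha\in I$. Hence it is free over $\fA_x$. It follows that the components $\fg\otimes_kM'\lra M$ and $\fm\otimes_kM_0\lra M'$ of the action map are negligible. The component $\fz\otimes_kM_0\lra M$ is zero.

It remains to consider $\fl'\otimes_kM_0\lra M_0$. As $x$ is distinguished, an associated cocharacter defines a grading of $\fl'$ in even degrees with the following properties, see \cite[\S\S4,5]{Ja2}: $x$ has degree $2$, the kernel of $\ad x$ lies in degrees $\ge2$, and the image of $\ad x$ contains all components of degree $\ge0$. In particular, $x$ and the element defining the grading belong to an $\fsl(2)$-triple. Consider a graded Jordan block of $\ad x$ on $\fl'$ of size $j<p$, with socle in degree $m$. Its generator has degree $m-2j+2\le-2$, so that $2\le m\le 2j-4$. Lemma \ref{sl2} gives $m\equiv j-1 \pmod p$, which forces $m=j-1$. Hence $j$ is odd and $j\ge3$, and so $j\notin\{1,p-1\}$.

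By Lemma \ref{type}, the non-projective summands of $\fl'\otimes_kM_0$ are of the form $[j]$ or $[p-j]$ with $j$ as above. None of them is a summand of $M_0$. Thus the last component is negligible as well.
\end{proof}

\begin{Corollary}\label{central}
Let $M\in\CJT(G_1)$, and let $V$ be a simple $G$-module with central character $\chi$. Then every generalized eigenspace of $U(\fg)^G$ on $V\otimes_kM$ for a character $\chi'\ne\chi$ is a projective $G_1$-module.
\end{Corollary}

\begin{proof}
Let $N$ be such an eigenspace. By (F3) there is $z\in U(\fg)^G$ of filtration degree $\le h$ such that $z-\chi(z)$ is invertible on $N$. On $V\otimes_kM$ this element acts via $\Delta(z)-z\otimes1$, where $\Delta$ is the comultiplication. The latter is an invariant element whose second tensor factors lie in the augmentation ideal and have degree $\le h$. Since $h<p$, symmetrization lifts it to a sum of $G$-invariant elements of $U(\fg)\otimes_k\fg^{\otimes j}$ with $1\le j\le h$. Hence $z-\chi(z)$ acts as a sum of composites of $\fg$-linear maps
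\[ V\otimes_kM\lra V\otimes_k\fg^{\otimes j}\otimes_kM\lra V\otimes_kM,\]
where the second map is given by the iterated action on $M$. By Proposition \ref{negl}, these are negligible over every $\fA_x$. So the identity of $N$ is negligible, $N$ is free over every $\fA_x$, and (F1) applies.
\end{proof}

\section{Restriction to Borel subalgebras}
We write $\hH^\ast$ for Tate cohomology. In this section, $\thick(k)$ is formed in $\stmod B_1$.

\begin{Proposition}\label{borel}
If $M\in\CJT(G_1)$, then $M|_{B_1}$ belongs to $\thick(k)$.
\end{Proposition}

\begin{proof}
Let $s$ be a simple reflection and $\omega$ the corresponding fundamental weight. The weight $0$ lies in the fundamental alcove, and $-\omega$ lies in its closure with stabilizer $\{1,s\}$. As $p>h$, we have $pX\cap\ZZ\Phi=p\ZZ\Phi$. The lemma on the weights of translation modules \cite[(II.7.7)]{Ja1}, applied to the pairs $(0,-\omega)$ and $(-\omega,0)$, therefore gives:
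\begin{itemize}
\item[(i)] The highest weight of $L(\omega)^\ast$ does not belong to $W\cdot(-\omega)+pX$.
\item[(ii)] For $w\in W$, the $B$-module $E_{s,w}:=L(\omega)\otimes_k w\cdot(-\omega)$ has exactly two weights in $W\cdot0+pX$, counted with multiplicity. They are $w\cdot0$ and $ws\cdot0$.
\end{itemize}
In the stable category of arbitrary $B_1$-modules, consider the localizing subcategory $\cK$ of all $N$ such that
\begin{itemize}
\item[(a)] $\hH^\ast(B_1,N\otimes_k\lambda)=0$ for all $\lambda\notin W\cdot0+pX$, and
\item[(b)] $\hH^\ast(B_1,N\otimes_kE_{s,w})=0$ for all $s$ and $w$.
\end{itemize}
For a $G_1$-module $V$ we have
\[ \hH^\ast(B_1,M\otimes_kV\otimes_k\lambda)\cong\widehat{\Ext}{}^\ast_{G_1}(M^\ast\otimes_kV^\ast,Z'(\lambda)).\]
We apply Corollary \ref{central} to $M^\ast$, taking first $V=k$ and then $V=L(\omega)$. In view of (F3) and (i), this shows that $M\in\cK$. In particular, $k\in\cK$.

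Suppose that $N\in\cK$ satisfies $\hH^\ast(B_1,N)=0$. Filter $E_{s,w}$ by one-dimensional $B$-modules. By (a), (b) and (ii), the space $\hH^\ast(B_1,N\otimes_kw\cdot0)$ vanishes if and only if $\hH^\ast(B_1,N\otimes_kws\cdot0)$ does. Hence $\hH^\ast(B_1,N\otimes_k\lambda)=0$ for all $\lambda\in X$. All simple $B_1$-modules are one-dimensional, so $N$ is stably zero.

There is a triangle $M'\lra M\lra M''\lra$ such that $M'$ lies in the localizing subcategory generated by $k$ and $\hH^\ast(B_1,M'')=0$. Then $M''\in\cK$, so that $M''$ is stably zero. Thus $M$ is a compact object of the localizing subcategory generated by $k$, and it belongs to $\thick(k)$ by \cite{Ne}.
\end{proof}

\noindent
We need a complex that computes $\HH^\ast(B_1,-)$ and is linear over $S$. Let $U:=U(\fu)$, and let $K:=U\otimes_k\bigwedge\fu$ be the Chevalley-Eilenberg resolution of $k$. Choose a basis $y_1,\ldots,y_n$ of $\fu$ consisting of root vectors, with corresponding coordinates $y_i^\ast\in S$. The elements $y_i^p-y_i^{[p]}$ form a central regular sequence in $U$ with quotient $U_0(\fu)$.

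We use the construction of higher homotopies from \cite[\S7]{Ei}, which applies to central regular sequences in any ring. It provides a $T$-invariant $U\otimes_kS$-linear operator $D$ of degree $1$ on $K\otimes_kS$ that reduces to the differential of $K$ modulo the augmentation ideal of $S$ and satisfies
\[ D^2=\sum_i(y_i^p-y_i^{[p]})\otimes y_i^\ast.\]
If $S^\vee$ is the graded dual of $S$, then $D$ makes $U_0(\fu)\otimes_UK\otimes_kS^\vee$ a free resolution of $k$ over $U_0(\fu)$. For a $B_1$-module $N$ we thus obtain a dg $S$-module
\[ C(N):=\Hom_U(K,N)^{T_1}\otimes_kS\]
whose cohomology is the $S$-module $\HH^\ast(B_1,N)$. The functor $C$ is exact, and $C(N)$ is free of finite rank over $S$.

Let $x\in\cN\smallsetminus\{0\}$. We have $\hH^\ast(\fA_x,k)=k[u^{\pm1}]\otimes_kk[\eta]/(\eta^2)$, where $\deg u=2$ and $\deg\eta=1$. For an $\fA_x$-module $N$ we define the $\ZZ/(2)$-graded vector space
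\[ \cF_x(N):=\hH^\ast(\fA_x,N)/(\eta,u-1)\hH^\ast(\fA_x,N).\]
If $N$ has stable Jordan type $a[1]\oplus b[p\!-\!1]$, then $\hH^\ast(\fA_x,N)$ is free over $\hH^\ast(\fA_x,k)$. In that case the even and odd parts of $\cF_x(N)$ have dimensions $a$ and $b$. For $x\in\fu$ we let $k_x$ be the residue field of $S$ at $x$.

\begin{Proposition}\label{fiber}
Let $N\in\thick(k)$ and $x\in\fu\smallsetminus\{0\}$. The restriction map $\HH^\ast(B_1,N)\lra\cF_x(N)$ is the composite of the canonical map to $\HH^\ast(C(N)\otimes_Sk_x)$ and an isomorphism
\[ \HH^\ast(C(N)\otimes_Sk_x)\stackrel{\sim}{\lra}\cF_x(N).\]
\end{Proposition}

\begin{proof}
Let $S\lra k[u]$ be the restriction to the line through $x$. The operator $D$ specializes to a system of higher homotopies for the single element $x^p$. Setting $U_x:=U/(x^p)$, we see that $C(N)\otimes_Sk[u]$ has cohomology $\Ext^\ast_{U_x}(k,N)^{T_1}$, and that specialization induces the change of rings along $U_x\lra U_0(\fu)$. We restrict further along $\fA_x\lra U_x$. This is $k[u]$-linear, since $u$ acts on both sides by the cohomology operator belonging to $x^p$. After inverting $u$, we obtain a morphism of cohomological functors
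\[ \varrho:\Psi(N):=\HH^\ast(C(N)\otimes_Sk[u^{\pm1}])\lra\hH^\ast(\fA_x,N)\]
through which the restriction map factors. Consider
\[ \Psi(N)\oplus\Psi(N)\lra\hH^\ast(\fA_x,N)\ \ ;\ \ (v,v')\mapsto\varrho(v)+\eta\varrho(v').\]

An exact $\ZZ/(2)$-graded complex of finitely generated free modules over a regular local ring is contractible. We apply this over the local ring of $S$ at $x$. If $N$ is projective, then $C(N)$ has finite-dimensional cohomology, so that $\Psi(N)=0$. The cone of $S\lra C(k)$ is exact, so that $\Psi(k)=k[u^{\pm1}]$. Hence the displayed map is bijective for projective modules and for $k$. By the five lemma it is bijective for every $N\in\thick(k)$. The assertion follows by reducing modulo $\eta$ and $u-1$.
\end{proof}

\section{Descent along the Springer resolution}
We now let the Borel subgroup vary. Fix $M\in\CJT(G_1)$ of stable Jordan type $a[1]\oplus b[p\!-\!1]$, and put $\cB:=G/B$. The group scheme $G_1$ acts on every open subset $\cU\subseteq\cB$. The assignment
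\[ \cU\mapsto\HH^j(G_1,M\otimes_kk[\cU]),\]
for $\cU$ affine, defines a quasi-coherent sheaf $\cH^j(M)$ on $\cB^{(1)}$. Since $\HH^\ast(\cB,\cO)=k$, the \v{C}ech complex of a finite affine cover yields a spectral sequence of $R$-modules
\begin{equation}\label{ss}
E_2^{i,j}=\HH^i(\cB^{(1)},\cH^j(M))\Longrightarrow\HH^{i+j}(G_1,M).
\end{equation}

Suppose that $\cU$ is affine and that $g:\cU\lra G$ is a section of $G\lra\cB$. Then $g$ identifies $\cU\times_{\cU^{(1)}}\cU$ with $(G_1/B_1)\times\cU$. Flat base change and Shapiro's lemma give
\begin{equation}\label{shapiro}
k[\cU]\otimes_{k[\cU^{(1)}]}\cH^\ast(M)(\cU)\cong\HH^\ast(B_1,M_g),
\end{equation}
where $M_g$ is $M\otimes_kk[\cU]$ with $B_1$ acting via conjugation by $g$. For the trivial module, $\cH^\ast(k)$ is the homogeneous sheaf of algebras with fiber $S$. Its relative spectrum is $\tN^{(1)}$, and the map to $\Spec R$ is $\pi$; this is how $R$ is computed in \cite{AJ}. Hence $\cH^\ast(M)$ defines a $\ZZ/(2)$-graded quasi-coherent sheaf $\cH$ on $\tN^{(1)}$.

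Let $\theta$ be the endomorphism of the trivial bundle $M\otimes_k\cO$ on $\cN\smallsetminus\{0\}$ whose value at $x$ is the operator $x$. The Tate cohomology of $\theta$, taken modulo $\eta$ and $u-1$, is
\[ \cF:=\ker\theta/\theta^{p-2}(\ker\theta^{p-1})\ \oplus\ \ker\theta^{p-1}/(\ker\theta+\im\theta).\]
All maps involved have constant rank, so $\cF$ is a vector bundle with fibers $\cF_x(M)$, cf.\ \cite{FPe}. We denote by $F:\tN\lra\tN^{(1)}$ the Frobenius morphism.

\begin{Proposition}\label{bundle}
Away from the zero section, $\cH$ is a vector bundle, and restriction to the algebras $\fA_x$ induces an isomorphism $F^\ast\cH\cong\pi^\ast\cF$.
\end{Proposition}

\begin{proof}
By \eqref{shapiro}, the pull-back of $\cH$ to $\cU\times\fu^{(1)}$ is the cohomology of $C(M_g)$, which is a $\ZZ/(2)$-graded complex of vector bundles. The fibers of $M_g$ over the closed points of $\cU$ are twists of $M$, and so they have constant Jordan type. By Propositions \ref{borel} and \ref{fiber}, the fiber of $C(M_g)$ at every closed point outside $\cU\times\{0\}$ has cohomology of dimension $a+b$. The base being reduced, the differential has constant rank there. Thus the cohomology of $C(M_g)$ is locally free and commutes with passage to fibers. By faithful flatness, $\cH$ is locally free away from the zero section.

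A point of $\tN$ is a pair $(\fb,x)$ such that the vector field $x$ vanishes at $\fb\in\cB$. We may therefore restrict cohomology classes to the tautological family of algebras $\fA_x$ and evaluate functions on $\cB$ at the tautological point. This gives an additive map from $\cH$ to $\pi^\ast\cF$. By (F1), the corresponding map for the trivial module is the comorphism of $F$. Hence we obtain a morphism $F^\ast\cH\lra\pi^\ast\cF$. On fibers it is the isomorphism of Proposition \ref{fiber}.
\end{proof}

\begin{Lemma}\label{descent}
Let $A$ be the completed local ring of $\cN$ at a closed point, and put $Y:=\tN\times_\cN\Spec A$. A vector bundle on $Y$ whose pull-back under the absolute Frobenius morphism is trivial is itself trivial.
\end{Lemma}

\begin{proof}
In this proof $F$ is the absolute Frobenius morphism, and the bundles in question are called \emph{$F$-trivial}. By (F2), the scheme $Y$ is regular and Frobenius split, and $\HH^\ast(Y,\cO)=A$. As $A$ is local, direct summands of trivial bundles are trivial. So the $F$-trivial bundles are closed under direct sums, direct summands, duals, tensor products and symmetric powers. Fix a closed point $y\in Y$.

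\medskip
(i) \emph{If $\cV$ is $F$-trivial, then every section $\sigma:\cO\lra\cV$ with $\sigma(y)\ne0$ is a split monomorphism.}

\smallskip\noindent
Every $F$-trivial bundle $\cW$ is a direct summand of $\cW\otimes F_\ast\cO\cong F_\ast F^\ast\cW$, whence $\HH^1(Y,\cW)=0$. The section $F^\ast\sigma$ is a unimodular vector with entries in $A$. Hence $\sigma$ vanishes nowhere and its cokernel $\cW$ is $F$-trivial. The claim follows from $\Ext^1(\cW,\cO)=\HH^1(Y,\cW^\ast)=0$. \hfill $\diamond$

\medskip
(ii) \emph{Every $F$-trivial bundle is a direct sum of line bundles.}

\smallskip\noindent
Let $\cC$ be the quotient of the category of $F$-trivial bundles by the morphisms vanishing at $y$. It is a $k$-linear rigid tensor category with a faithful tensor functor $\cV\mapsto\cV(y)$. Suppose that $\varphi:\cV\lra\cW$ does not vanish at $y$. By (i), applied to $\cV^\ast\otimes\cW$, there is $\psi:\cW\lra\cV$ with $\tr(\psi\circ\varphi)=1$. Nilpotent matrices have trace zero, so all endomorphism algebras of $\cC$ are semi-simple. Their idempotents lift to the bundles because $A$ is complete. Hence $\cC$ is a semi-simple abelian category. By Tannakian duality \cite[(2.11)]{DM}, it is the category of representations of a linearly reductive affine group scheme $\Gamma$.

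The subbundle $F^\ast\cV\subseteq S^p\cV$ spanned by the $p$-th powers is trivial, so $\Gamma$ acts trivially on the Frobenius twist of $\cV(y)$. The image of $\Gamma$ in $\GL(\cV(y))$ is thus infinitesimal and linearly reductive. By Nagata's theorem \cite[(IV,\S3,3.6)]{DG} it is diagonalizable. Lifting idempotents of rank one, we obtain the claim. \hfill $\diamond$

\medskip
(iii) \emph{A line bundle $\cL$ on $Y$ with $\cL^{\otimes p}\cong\cO$ is trivial.}

\smallskip\noindent
Otherwise, let $\fp\subseteq A$ be a prime that is minimal subject to $\cL$ being non-trivial on $Y_\fp:=Y\times_A\Spec A_\fp$. Put $d:=\dim A_\fp$. By (F2), the fibers of $Y_\fp\lra\Spec A_\fp$ have dimension $\le d/2$.

Suppose that $d\le3$. Then the fibers have dimension $\le1$, and $\HH^1(Y_\fp,\cO)=0$. In this situation a line bundle of degree zero on all curves in the closed fiber is trivial \cite[(12.1)]{Li}. This applies to the torsion bundle $\cL$, a contradiction.

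Suppose that $d\ge4$. By minimality of $\fp$, the restriction of $\cL$ to the complement of the closed fiber is the pull-back of a line bundle on the punctured spectrum of $A_\fp$. The punctured spectrum of a local complete intersection of dimension $\ge4$ has trivial Picard group \cite[(XI.3.13)]{Gr}. Thus $\cL$ is trivial outside the closed fiber, which has codimension $\ge d/2\ge2$ in the regular scheme $Y_\fp$. So $\cL$ is trivial on $Y_\fp$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
(1) $\Rightarrow$ (2). Let $x\in\cN\smallsetminus\{0\}$. By Proposition \ref{bundle} and Lemma \ref{descent}, the bundle $\cH$ becomes trivial after base change to the completed local ring of $\cN^{(1)}$ at $x$. Hence the sheaves $R^i\pi_\ast\cH$ vanish at $x$ for $i>0$, and $(\pi_\ast\cH)_x$ maps onto the fiber of $\cH$ at any closed point over $x$. The spectral sequence \eqref{ss}, localized at $x$, collapses to an isomorphism $\HH^\ast(G_1,M)_x\cong(\pi_\ast\cH)_x$. By Proposition \ref{bundle}, the restriction map
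\[ \HH^\ast(G_1,M)\lra\cF_x(M)\]
is therefore surjective.

Choose homogeneous classes that map to a basis of $\cF_x(M)$. They define a morphism $\bigoplus_i\Omega^{n_i}(k)\lra M$. By Lemma \ref{type}, the space $\hH^\ast(\fA_x,M)$ is free over $\hH^\ast(\fA_x,k)$, and the restrictions of our classes form a basis. The cone thus has zero Tate cohomology over $\fA_x$, which means that it is free over $\fA_x$.

(2) $\Rightarrow$ (1). Support varieties are closed, so the stable Jordan type of $M$ is locally constant on the irreducible variety $\cN\smallsetminus\{0\}$.

(2) $\Rightarrow$ (3). Local freeness follows from the long exact cohomology sequence. Given $x$, let $N$ be the cone provided by (2). There is a homogeneous $\zeta\in R$ of positive degree with $\zeta(x)\ne0$ that acts as zero on $N$. Then the morphism $\zeta\otimes\mathrm{id}_M$ factors through a sum of Heller shifts of $k$, and so it vanishes in the Verdier quotient of $\stmod G_1$ by $\thick(k)$. In that quotient, $M$ is therefore a direct summand of $M\otimes_kk/\zeta$, where $k/\zeta$ denotes the cone of $\zeta$.

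Choose such elements $\zeta_1,\ldots,\zeta_m$ without a common zero on $\cN\smallsetminus\{0\}$. Tensoring with $k/\zeta_i$ preserves $\thick(k)$. Hence, in the quotient, $M$ is a direct summand of $M\otimes_kk/\zeta_1\otimes_k\cdots\otimes_kk/\zeta_m$. This module has trivial support variety and is projective. Thus $M\in\thick(k)$.

(3) $\Rightarrow$ (2). Homogeneous classes forming a basis of $\HH^\ast(G_1,M)_x$ define a morphism $\bigoplus_i\Omega^{n_i}(k)\lra M$ whose cone $N\in\thick(k)$ satisfies $\HH^\ast(G_1,N)_x=0$. Then $\Ext^\ast_{G_1}(N',N)_x=0$ for all $N'\in\thick(k)$. Taking $N'=N$ shows that $x$ is not in the support variety of $N$.
\end{proof}

\begin{Remark}
The proof shows that $\cE^0(M)$ and $\cE^1(M)$ have ranks $a$ and $b$ if $M$ has stable constant Jordan type $a[1]\oplus b[p\!-\!1]$.
\end{Remark}

\section{The stable category of modules of constant Jordan type}

\begin{Proposition}\label{formal}
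The dg algebra $\RHom_{G_1}(k,k)$ is quasi-isomorphic to $R$.
\end{Proposition}

\begin{proof}
We repeat the construction of Section 2 with $U:=U(\fg)$ and $\Sigma:=k[\fg^{(1)}]$. It gives an operator $D$ on $K\otimes_k\Sigma$ and a free resolution $P$ of $k$ over $U_0(\fg)$. As $D^2$ is central,
\[ E:=\End_U(K)\otimes_k\Sigma\]
is a dg $\Sigma$-algebra with differential $d:=[D,-]$. It acts on $P$. The induced map $E\lra\Hom_{G_1}(P,k)=\Hom_U(K,k)\otimes_k\Sigma$ is a quasi-isomorphism, because it is one modulo the augmentation ideal of $\Sigma$. Hence $E\lra\End_{G_1}(P)$ is a quasi-isomorphism of dg algebras, and $\HH^\ast(E)=R=\Sigma/(f_1,\ldots,f_r)$.

An element $g\in G$ carries $D$ to another operator with the same square and the same reduction. Since $\Ext^i_U(k,k)=0$ for $i<0$, two such operators are conjugate under an automorphism that reduces to the identity. Consequently, the action of $g$ on $\Sigma$ extends to an automorphism of the dg algebra $E$.

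Let $\tau_1,\ldots,\tau_r$ be commuting variables with $\deg\tau_i=2-2d_i$. We claim that there is $\sigma=\sum_{\nu\ne0}\sigma_\nu\tau^\nu\in E[[\tau]]$ of degree $1$ such that
\[ (\ast)\qquad d\sigma+\sigma^2=\sum_if_i\tau_i.\]
The coefficients $\sigma_\nu$ have odd degrees. A solution modulo $(\tau)^2$ exists because the $f_i$ vanish in $R$. Given a solution modulo $(\tau)^m$ with $m\ge2$, the obstructions to extending it are classes of positive degree in $R$. Since $R$ vanishes in odd degrees, induction shows that any two solutions modulo $(\tau)^m$ are related by a gauge transformation $\sigma\mapsto\gamma\sigma\gamma^{-1}-(d\gamma)\gamma^{-1}$ with $\gamma\equiv1$ modulo $(\tau)$. Such a transformation conjugates the difference of the two sides of $(\ast)$, so it does not change the obstructions. These are therefore independent of the solution. The above automorphisms fix the $f_i$, whence the obstructions are $G$-invariant. They vanish because $R^G=k$, and the claim follows.

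Let $E'$ be the free associative $\Sigma$-algebra on symbols $\sigma_\nu$, with differential defined by $(\ast)$. Without the terms $f_i$, this is the cobar construction on the graded dual of $k[\tau]$, tensored with $\Sigma$. Its cohomology is then the exterior $\Sigma$-algebra on the generators $\sigma_\nu$ with $|\nu|=1$. Filtering by $|\nu|$, we see that $E'$ maps quasi-isomorphically onto the Koszul complex of the regular sequence $f_1,\ldots,f_r$, and hence onto $R$. Our solution defines a homomorphism $E'\lra E$ of dg $\Sigma$-algebras. On cohomology it is a unital $\Sigma$-linear map $R\lra R$, and thus an isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem B]
(1) By Proposition \ref{formal} and \cite{Ke}, the category of perfect dg $R$-modules is equivalent to the thick subcategory $\mathcal T$ of $D^b(\mathrm{mod}\,G_1)$ generated by $k$. Under this equivalence, cohomology corresponds to $\HH^\ast(G_1,-)$. An object $N\in\mathcal T$ has finite-dimensional cohomology in this sense if and only if $\Ext^\ast_{G_1}(N,N)$ is finite-dimensional, that is, if and only if $N$ is a perfect complex over $U_0(\fg)$. Recall that $\stmod G_1$ is the quotient of $D^b(\mathrm{mod}\,G_1)$ by the perfect complexes \cite{Rk}.

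Let $\varphi:N\lra Q$ be a morphism with $N\in\mathcal T$ and $Q$ perfect, and let $\zeta_1,\ldots,\zeta_{2n}$ be a homogeneous system of parameters of $R$. Since $\Ext^\ast_{G_1}(N,Q)$ is finite-dimensional, $\varphi$ factors through $N\otimes_kk/\zeta_1^m$ for some $m$. Repeating this with the other parameters, we factor $\varphi$ through a perfect complex that belongs to $\mathcal T$. By Verdier's criterion, the quotient of $\mathcal T$ by its perfect complexes embeds fully faithfully into $\stmod G_1$. As the latter category is idempotent complete, we obtain an equivalence
\[ \cD\stackrel{\sim}{\lra}\thick(k)\]
that preserves the sheaves $\cE^j$. The assertion now follows from the equivalence of (1) and (3) in Theorem A.

(2) The category $\Perf(\PP)$ of perfect complexes on $\PP$ is the idempotent completion of the quotient of the homotopy category of bounded complexes of finitely generated graded free $R$-modules by the complexes with finite-dimensional cohomology, see \cite{Ne}. Here the free modules are generated in even degrees. Totalization therefore induces an exact functor $\Perf(\PP)\lra\cD$. It sends a vector bundle $\cV$ to an object with $\cE^0=\cV$ and $\cE^1=0$. By (1), this object corresponds to a module $M(\cV)$ of constant Jordan type. The module $M(\cV)\oplus\Omega(M(\cW))$ realizes the pair $(\cV,\cW)$.
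\end{proof}

\noindent
Recall that $M$ is \emph{endotrivial} if $M\otimes_kM^\ast$ is stably isomorphic to $k$. By \cite[(5.6)]{CFP}, this is equivalent to $M$ having stable constant Jordan type $[1]$ or $[p\!-\!1]$.

\begin{Corollary}\label{endo}
Every endotrivial $G_1$-module is stably isomorphic to $\Omega^m(k)$ for a unique $m\in\ZZ$.
\end{Corollary}

\begin{proof}
After a Heller shift we may assume that $M$ has stable type $[1]$. Then $\cE^1(M)=0$, and $\cE^0(M)$ is a line bundle. By (F2), $\PP$ is a complete intersection of dimension $2n-1\ge5$ with dualizing sheaf $\cO(-n)$. Its Picard group is thus generated by $\cO(1)$, see \cite[(XII.3.7)]{Gr}. After another Heller shift we have $\cE^{2j}(M)\cong\cO(j)$ for all $j$.

Morphisms in $\cD$ originating in $R$ are computed by tensoring with the \v{C}ech complex of a system of parameters. This gives a spectral sequence
\[ \HH^i(\PP,\cE^j(M))\Longrightarrow\hH^{i+j}(G_1,M).\]
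Its terms vanish for $0<i<2n-1$. The only differential that can be non-zero on $\HH^0(\PP,\cE^0(M))=k$ therefore takes values in
\[ \HH^{2n-1}(\PP,\cO(1-n))\cong\HH^0(\PP,\cO(-1))^\ast=0.\]
So there is a morphism $k\lra M$ inducing isomorphisms on all sheaves $\cE^j$. Its cone belongs to $\thick(k)$ and has zero cohomology sheaves, whence it is projective. The integer $m$ is unique, as it is determined by the pair of sheaves $(\cE^0,\cE^1)$.
\end{proof}

\begin{Corollary}\label{unstable}
There are modules $M\in\CJT(G_1)$ and elements $g\in G$ such that $M$ is not isomorphic to its twist $M^{(g)}$.
\end{Corollary}

\begin{proof}
Since $\dim\PP+1<\dim_k\fg$, there is a proper subspace $V\subsetneq\HH^2(G_1,k)$ of linear forms without common zeros on $\PP$. Let $\cV$ be the kernel of the surjection $V\otimes_k\cO(-1)\lra\cO$. As $R$ has depth $\ge3$, we have $\bigoplus_j\HH^1(\PP,\cV(j))\cong R/VR$, so that $\cV$ determines $V$. Theorem B provides $M\in\CJT(G_1)$ with $\cE^0(M)\cong\cV$. If $M^{(g)}\cong M$ for all $g$, then $V$ is $G$-invariant. This contradicts the simplicity of the $G$-module $\HH^2(G_1,k)\cong(\fg^\ast)^{(1)}$.
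\end{proof}

\begin{Remarks}
(1) The proof of Theorem A(2) in \cite{Fa} passes from the stability of the restrictions of $M$ to the root subalgebras $\fsl(2)$ to the stability of $M$ itself. Corollary \ref{unstable} shows that this step is not valid. The other assertion of that theorem, that constant $j$-rank implies constant Jordan type, also fails in higher rank. For $p\ge5$, the natural module of $\SL(3)_1$ has constant $3$-rank zero, but it does not have constant Jordan type.

(2) Our arguments use $p>h$ in an essential way, through (F1) and the regularity of the weight $0$. They do not cover smaller primes or higher Frobenius kernels.
\end{Remarks}

\end{document}
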